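\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\bz}{\mathbf{0}}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{On Squared Distances and Universal Rigidity of\\ Tensegrity Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alfakih and Nguyen [Linear Algebra Appl.\ 439:3134--3147, 2013] showed that a
tensegrity framework on $n$ nodes in $\Rs^r$ is universally rigid if it has a
proper positive semidefinite stress matrix $\Omega$ of rank $n-r-1$, and if
every node, together with its neighbors along bars and stressed edges, affinely
spans $\Rs^r$. We give a short proof from the definitions. Let $D$ record the
changes of all squared distances in passing to a dominated framework. A single
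matrix identity yields $\Omega D=\bz$. Each column of $D$ is therefore an affine
function of the nodes, and it vanishes on a spanning set. No affine motions,
Gale matrices, conics at infinity or quadrics are needed.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple connected graph on $V=\{1,\ldots,n\}$ whose edges are
partitioned into a set $B$ of {\em bars}, a set $C$ of {\em cables} and a set
$S$ of {\em struts}. Placing the nodes at points $p^1,\ldots,p^n$ of $\Rs^r$
gives a {\em tensegrity framework} $(G,p)$. It is {\em $r$-dimensional} when
these points affinely span $\Rs^r$, and it is a {\em bar framework} when $E=B$.

To compare $(G,p)$ with a framework $(G,q)$ in some $\Rs^s$, form the symmetric
$n\times n$ matrix $D=(d_{ij})$, with zero diagonal, given by
\begin{equation}\label{defD}
d_{ij}=\|q^i-q^j\|^2-\|p^i-p^j\|^2 .
\end{equation}
The two frameworks are {\em congruent} if $D=\bz$, and $(G,q)$ is
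{\em dominated} by $(G,p)$ if
\[
d_{ij}=0 \text{ on bars},\qquad d_{ij}\le 0 \text{ on cables},\qquad
d_{ij}\ge 0 \text{ on struts}.
\]
If domination by $(G,p)$ implies congruence in every dimension $s$, then $(G,p)$
is {\em universally rigid}.

A {\em stress} of $(G,p)$ assigns a real number $\omega_{ij}=\omega_{ji}$ to
each edge so that
\begin{equation}\label{defw}
\sum_{j:\{i,j\}\in E}\omega_{ij}(p^i-p^j)=\bz \quad\text{at every node } i.
\end{equation}
Its {\em stress matrix} is the symmetric $n\times n$ matrix $\Omega$ with
$\Omega_{ij}=-\omega_{ij}$ on edges, with zeros in all other off-diagonal
positions, and with the diagonal that makes every row sum to zero. Both $\omega$
and $\Omega$ are called {\em proper} if $\omega_{ij}\ge0$ on cables and
$\omega_{ij}\le0$ on struts.

The classical link between stresses and universal rigidity is the following.

\begin{thm}[Connelly \cite{con82}]\label{thmcon}
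Suppose that an $r$-dimensional tensegrity framework $(G,p)$ in $\Rs^r$, with
$r\le n-2$, has a proper positive semidefinite stress matrix of rank $n-r-1$.
If every affine image of $(G,p)$ in $\Rs^r$ that is dominated by $(G,p)$ is
congruent to it, then $(G,p)$ is universally rigid.
\end{thm}

Alfakih and Ye \cite{ay13} showed that the hypothesis on affine images is
automatic for bar frameworks in general position. Alfakih and Nguyen \cite{an13}
extended this to tensegrity frameworks under a local spanning condition; their
result is Theorem \ref{thmmain} below. Their proof reduces to Theorem
\ref{thmcon} and then excludes affine motions by successive reformulations in
terms of Gale matrices.

The simplest earlier proof known to us comes from the work of Connelly, Gortler
and Theran \cite{cgt18}, and it also passes through Theorem \ref{thmcon}. A
nontrivial affine motion places the edge directions on a conic at infinity. The
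rank of the stress gives neighborhood affine rigidity, which, applied to a
quadratic perturbation of the framework, places the nodes and edges on a
quadric. An analysis of the cone points of that quadric then contradicts the
spanning condition. (That approach also characterizes when affine motions exist,
a question not treated here.)

In this paper, we work with the matrix $D$ itself and use neither Theorem
\ref{thmcon} nor any description of affine motions. The one computation needed
is the product $\Omega D$. Its trace and then its diagonal show that
$\Omega D=\bz$, and the spanning condition then gives $D=\bz$ column by column.

The ingredients have precedents. The trace inequality is Connelly's energy
argument \cite{con82}. For affine motions, the equation $\Omega D=\bz$ appears in
Gale form in \cite[Lemma 5.6]{an13}, where a vanishing diagonal is also
exploited. For bar frameworks, it is the substance of Alfakih's criteria
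\cite[Theorems 3 and 4]{alf17}, which are developed through projected Gram
matrices and spectrahedra and tied there to the Strong Arnold Property. Our last
step has an analogue for inner products in \cite[Section 2.3]{gtw26}. What we
add is the direct derivation of $\Omega D=\bz$, for an arbitrary dominated
tensegrity framework, and the short complete proof that results.

Section \ref{secmain} states the results. Section \ref{secpre} describes the
null space of $\Omega$, Section \ref{secd} computes $\Omega D$, and Section
\ref{secproof} completes the proofs.

\subsection{Notation}

We write $e$ for the all-ones vector in $\Rs^n$, and $\bz$ for a zero vector or
matrix. The $n\times r$ matrix $P$ has rows $(p^i)^T$, and the $n\times s$
matrix $Q$ has rows $(q^i)^T$. Given a stress $\omega$, let $C^*$ and $S^*$
consist of the cables and the struts on which $\omega$ is non-zero, and put
\[
N^*[i]=\{i\}\cup\{j:\{i,j\}\in B\cup C^*\cup S^*\}.
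\]
An {\em affine function} on $\Rs^r$ has the form $f(x)=a^Tx+b$. An indexed family
of points is in {\em general position} in $\Rs^r$ if any $r+1$ or fewer of its
members are affinely independent.

\section{Main Results}\label{secmain}

Our aim is a simple proof of the next theorem.

\begin{thm}[Alfakih and Nguyen \cite{an13}]\label{thmmain}
Let $r\le n-2$, and suppose that an $r$-dimensional tensegrity framework $(G,p)$
on $n$ nodes in $\Rs^r$ satisfies the following.
\begin{enumerate}
\item It has a proper positive semidefinite stress matrix $\Omega$ of rank
$n-r-1$.
\item For every node $i$, the points $p^j$, $j\in N^*[i]$, affinely span
$\Rs^r$.
\end{enumerate}
Then $(G,p)$ is universally rigid.
\end{thm}

A few more lines give two known variants. The first is from \cite{an13}. The
second is the sharpening found, for bar frameworks, in \cite{cgt18}.

\begin{cor}\label{corgp}
Theorem \ref{thmmain} remains true if Condition 2 is replaced by the requirement
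that, for every node $i$, the points $p^j$, $j\in N^*[i]$, be in general
position in $\Rs^r$.
\end{cor}

\begin{thm}\label{thmfew}
For $r\ge1$, Theorem \ref{thmmain} remains true if Condition 2 is imposed only
at $r$ nodes whose points are affinely independent.
\end{thm}

\section{Preliminaries}\label{secpre}

By the definition of $\Omega$ and by (\ref{defw}), every stress matrix of
$(G,p)$ satisfies
\begin{equation}\label{eqnull}
\Omega e=\bz \quad\text{and}\quad \Omega P=\bz .
\end{equation}
The rank hypothesis enters only through the following standard observation.

\begin{lem}\label{lemnull}
Let $(G,p)$ be $r$-dimensional in $\Rs^r$, with a stress matrix $\Omega$ of rank
$n-r-1$. If $\Omega x=\bz$, then there is an affine function $f$ with
$x_j=f(p^j)$ for all $j$.
\end{lem}

\begin{proof}
Since the points affinely span $\Rs^r$, the $r+1$ columns of $[P\;\;e]$ are
linearly independent. By (\ref{eqnull}) they lie in the null space of $\Omega$,
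which has dimension $r+1$. Hence $x=Pa+be$ for some $a\in\Rs^r$ and $b\in\Rs$.
\end{proof}

\section{Dominated Tensegrity Frameworks}\label{secd}

The next lemma holds whatever the rank of $\Omega$.

\begin{lem}\label{lemkey}
Let $\Omega$ be a proper positive semidefinite stress matrix of $(G,p)$, let
$(G,q)$ be dominated by $(G,p)$, and let $D$ be given by (\ref{defD}). Then
\begin{enumerate}
\item[(a)] $d_{ij}=0$ whenever $j\in N^*[i]$;
\item[(b)] $\Omega D=\bz$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u_i=\|q^i\|^2-\|p^i\|^2$. Expanding (\ref{defD}) gives
$D=ue^T+eu^T+2PP^T-2QQ^T$, so by (\ref{eqnull})
\begin{equation}\label{eqkey}
\Omega D=(\Omega u)e^T-2\,\Omega QQ^T .
\end{equation}
Since $d_{ii}=0$, the diagonal entries of this matrix are
\begin{equation}\label{eqdiag}
(\Omega D)_{ii}=\sum_{j:\{i,j\}\in E}(-\omega_{ij}d_{ij}).
\end{equation}
Every term here is nonnegative, because $\omega$ is proper and $(G,q)$ is
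dominated. Take the trace in (\ref{eqkey}). As $e^T\Omega u=0$ and $\Omega$ is
positive semidefinite,
\[
0\le\trace(\Omega D)=-2\trace(Q^T\Omega Q)\le0 ,
\]
and both inequalities are equalities.

The first equality forces every term in (\ref{eqdiag}) to vanish. Thus $d_{ij}=0$
on $C^*\cup S^*$, which proves (a), and $\Omega D$ has zero diagonal. The second
gives $x^T\Omega x=0$, hence $\Omega x=\bz$, for each column $x$ of $Q$. Now
(\ref{eqkey}) reads $\Omega D=(\Omega u)e^T$, so each row of $\Omega D$ is
constant. Its diagonal entry is zero, and (b) follows.
\end{proof}

To illustrate the lemma, we use a flexible framework from
\cite[Example 5.1]{an13}.

\begin{exa}
Place $p^1,\ldots,p^4$ at $(-1,0)$, $(0,0)$, $(1,0)$, $(0,1)$. Take the bar
$\{2,4\}$, the cables $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, and the struts $\{1,3\}$,
$\{1,4\}$. Condition 1 holds with $\Omega=zz^T$, where $z=(1,-2,1,0)^T$. Moving
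node $4$ to $(\sin t,\cos t)$, with $0<t<\pi/2$, gives a dominated framework. The
non-zero entries of $D$ are
\[
d_{14}=d_{41}=2\sin t \quad\text{and}\quad d_{34}=d_{43}=-2\sin t,
\]
so indeed $z^TD=\bz$. Node $2$ is the only node that satisfies Condition 2, and
column $2$ is the only zero column of $D$. In particular, $r-1$ nodes would not
suffice in Theorem \ref{thmfew}.
\end{exa}

\section{Proofs of Theorem \ref{thmmain} and Its Variants}\label{secproof}

\begin{proof}[\bf Proof of Theorem \ref{thmmain}]
Let $(G,q)$, in any dimension, be dominated by $(G,p)$, and fix a node $i$. By
Lemma \ref{lemkey}(b), the $i$th column of $D$ lies in the null space of
$\Omega$. So Lemma \ref{lemnull} gives an affine function $f_i$ with
\begin{equation}\label{eqf}
d_{ji}=f_i(p^j)\quad\text{for all } j.
\end{equation}
By Lemma \ref{lemkey}(a), $f_i$ vanishes at the points $p^j$, $j\in N^*[i]$.
These affinely span $\Rs^r$, so $f_i=0$. Hence every column of $D$ is zero, and
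$(G,q)$ is congruent to $(G,p)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corgp}]
We verify Condition 2. If row $k$ of $\Omega$ is non-zero, then by
(\ref{eqnull}) its support, a subset of $N^*[k]$, indexes affinely dependent
points. By general position there are at least $r+2$ of these points, and they
affinely span $\Rs^r$. It therefore suffices to show that $\Omega$ has no zero
row.

Suppose that row $i$, and hence column $i$, is zero. Lemma \ref{lemnull}, applied
to the $i$th unit vector, gives an affine function $f$ with $f(p^i)=1$ and
$f(p^j)=0$ for $j\ne i$. Since $n-r-1\ge1$, some row of $\Omega$ is non-zero. Its
support omits $i$ and indexes points that affinely span $\Rs^r$. Thus $f=0$, a
contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmfew}]
Let $(G,q)$ be dominated by $(G,p)$. As in the proof of Theorem \ref{thmmain},
(\ref{eqf}) holds for every $i$, and the columns of $D$ indexed by the $r$ given
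nodes are zero. By symmetry so are the corresponding rows. Hence every $f_i$
vanishes on the hyperplane spanned by the $r$ given points. Write this hyperplane
as $h(x)=0$ with $h$ affine. Then $f_i=c_ih$ for some scalar $c_i$, so
$d_{ji}=c_ih(p^j)$, and
\[
d_{ij}^2=d_{ij}d_{ji}=c_jh(p^i)\,c_ih(p^j)=d_{ii}d_{jj}=0
\]
for all $i$ and $j$.
\end{proof}

\end{document}
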